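\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Tm}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cea}{c_e^*(A)}
\newcommand{\dea}{D_e(A)}

\begin{document}
\title{A Short Proof of the Flow-Independent Bounds\\ on KPP Pulsating Front Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ryzhik and Zlato\v s that the
minimal KPP front speed in a two-dimensional periodic incompressible
flow is comparable to the square root of the effective diffusivity,
uniformly in the flow. We derive it from a single eigenvalue inequality,
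obtained by averaging the maximum principle over the translates of a
square. The argument also gives explicit constants and improves the
relative error for weak reactions from $O(f'(0)^{1/4})$ to the optimal
$O(f'(0)^{1/2})$.
\end{abstract}

\section{Introduction}

We study the speed of fronts for the reaction-advection-diffusion equation
\begin{equation}\label{rad}
T_t+Au\cdot\nabla T=\Delta T+f(T)
\end{equation}
on $\Rm^2$. The flow has an arbitrary amplitude $A\in\Rm$, and its
profile $u$ is a Lipschitz vector field of period 1 in each variable,
with
\begin{equation}\label{flow}
\nabla\cdot u=0,\qquad \int_{\Tm^2}u\,dx=0.
\end{equation}
The reaction $f$ is KPP, meaning that it is Lipschitz, vanishes at $0$
and $1$, and obeys $0<f(s)\le f'(0)s$ in between.

Given a unit vector $e$, a pulsating front with speed $c$ is a solution
$T(t,x)=U(x\cdot e-ct,x)\in[0,1]$ whose profile $U(s,x)$ is periodic in
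$x$ and converges uniformly to $1$ as $s\to-\infty$ and to $0$ as
$s\to+\infty$. The speeds of such fronts fill a half-line
$[\cea,+\infty)$ \cite{BH}. The minimal speed $\cea$ grows linearly in
$A$ along a shear flow \cite{CKOR}, and like $A^{1/4}$ in a cellular flow
\cite{NR}.

Both rates are explained by the effective diffusivity, which measures the
long-time spreading of solutions of \eqref{rad} with no reaction. In the
direction $e$ it equals
\begin{equation}\label{diff}
\dea=1+\int_{\Tm^2}|\nabla\chi_e|^2dx=\int_{\Tm^2}|\nabla\chi_e-e|^2dx,
\end{equation}
where the corrector $\chi_e$ is periodic, has mean zero, and solves
\begin{equation}\label{cell}
-\Delta\chi_e+Au\cdot\nabla\chi_e=Au\cdot e.
\end{equation}
A homogeneous medium with this diffusivity has minimal front speed
$2\sqrt{f'(0)\dea}$. Building on the work of Novikov and Ryzhik
\cite{NR}, Ryzhik and Zlato\v s \cite[Theorem 1.1]{RZ} proved that there
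are universal constants $C,f_0>0$ such that
\begin{equation}\label{rz1}
\frac{\sqrt{f'(0)}}{C\big(1+\sqrt{f'(0)}\,\big)}\le
\frac{\cea}{\sqrt{\dea}}\le C\sqrt{f'(0)}\big(1+\sqrt{f'(0)}\,\big)
\end{equation}
and
\begin{equation}\label{rz2}
\bigg|\frac{\cea}{2\sqrt{f'(0)\dea}}-1\bigg|\le Cf'(0)^{1/4}
\qquad\text{if } f'(0)\le f_0.
\end{equation}
Our purpose is to give a simpler proof of their theorem. It yields both
claims at once, in the following sharper form.

\begin{thm}\label{thm-main}
Let $u$ be a 1-periodic Lipschitz flow on $\Rm^2$ satisfying
\eqref{flow}. Then for every KPP reaction $f$, every $A\in\Rm$, and every
unit vector $e\in\Rm^2$,
\begin{equation}\label{main}
\frac1{1+4\sqrt{f'(0)}}\le\frac{\cea}{2\sqrt{f'(0)\dea}}\le 1+4\sqrt{f'(0)}.
\end{equation}
\end{thm}

In particular, the middle term differs from $1$ by at most
$4\sqrt{f'(0)}$, and \eqref{rz1} and \eqref{rz2} hold with $C=8$ and
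$f_0=1$. Example~\ref{ex-shear} shows that the power $1/2$ in this error
bound is the best possible.

A two-sided bound of the type \eqref{rz1} was later proved for all
combustion-type reactions by Zlato\v s \cite{Z}. The lower bound there
uses probabilistic estimates on short-time diffusion, and the upper bound
is deduced from \cite{RZ}. It is also shown in \cite{Z} that such
flow-independent bounds fail in three and more dimensions.

Let us explain what we take from earlier work and what is new. As in
\cite{NR,RZ}, we express $\cea$ through a principal eigenvalue $\mu$,
write the logarithm of the eigenfunction as $\ln\psi=\Phi+S$ with $\Phi$
built from the corrector, and use the energy identities for $S$. The
difficulty is then to bound $S$ from above. In \cite{RZ} this is done by
bounding $\ln\psi$ and $\Phi$ separately, through the Poincar\'e
inequality, the maximum principle, and a case analysis of superlevel
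sets. The eigenvalue estimate obtained there holds for small $\mu$, so the
proof goes on to use convexity of the eigenvalue and to treat small and
large $f'(0)$ separately.

Our observation is that $\psi-\Phi-1$ is a subsolution which lies above
$S$, and which exceeds $S$ by at most $\frac12(\ln\psi)^2$ wherever
$\psi\le1$. One application of the maximum principle therefore bounds $S$
itself and keeps the cancellation between $\ln\psi$ and $\Phi$. The
resulting eigenvalue estimate holds for all $\mu$, and the proof needs no
small parameter, convexity, or case distinctions. The general device of
combining the maximum principle with the Dirichlet energy along a family
of closed curves goes back to Lebesgue \cite{L}. See
\cite[Section 4]{SSSZ} and \cite[Section 5]{GSV} for its use with
divergence-free drifts.

We prove Theorem~\ref{thm-main} in Section~\ref{sec:proof}. The example,
which is not needed for the proof, is in Section~\ref{sec:ex}.

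\section{Front speed and effective diffusivity}\label{sec:proof}

From now on $u$, $A$, $e$, and $f$ are fixed, and we write
\[
\cL=\Delta-Au\cdot\nabla,\qquad D=\dea,\qquad r=f'(0),\qquad
\|\cdot\|_2=\|\cdot\|_{L^2(\Tm^2)}.
\]

\subsection{An eigenvalue formula for $\cea$}

For $\lambda\ge0$, let $\mu(\lambda)$ be the principal eigenvalue of
\begin{equation}\label{eig-phi}
\cL\varphi-2\lambda e\cdot\nabla\varphi+(\lambda^2+\lambda Au\cdot e)\varphi
=\mu(\lambda)\varphi\qquad\text{on }\Tm^2,
\end{equation}
that is, the only eigenvalue with a positive eigenfunction $\varphi$. It
is simple and depends continuously on $\lambda$, and $\mu(0)=0$ (see
\cite[Proposition 5.7]{BH}). Since $u$ is Lipschitz, $\varphi$ and
$\chi_e$ are $C^2$. In terms of
$\psi(x)=\exp(-\lambda x\cdot e)\varphi(x)$, equation \eqref{eig-phi}
reads
\begin{equation}\label{eig-psi}
\cL\psi=\mu(\lambda)\psi\qquad\text{on }\Rm^2.
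\end{equation}

All we need to know about fronts is the following classical formula
\cite{BHN,W}. It holds in every dimension, and it is also the starting
point of \cite{RZ}, where it is quoted under the present hypotheses.

\begin{prop}\label{prop-var}
We have
\begin{equation}\label{var}
\cea=\inf_{\lambda>0}\frac{r+\mu(\lambda)}{\lambda}.
\end{equation}
\end{prop}

\subsection{The proof of Theorem~\ref{thm-main}}

A homogeneous medium with diffusivity $D$ has $\mu(\lambda)=D\lambda^2$.
The next lemma bounds the deviation from this relation.

\begin{lemma}\label{lem-mu}
For each $\lambda>0$, the eigenvalue $\mu=\mu(\lambda)$ is non-negative
and
\begin{equation}\label{key}
\big|\lambda\sqrt D-\sqrt\mu\,\big|\le2\mu.
\end{equation}
\end{lemma}

Let us first see how this gives the theorem. Put $K=1+4\sqrt r$. By
\eqref{key} and $2\sqrt{r\mu}\le r+\mu$, for all $\lambda>0$,
\begin{equation}\label{lower}
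\lambda\sqrt D\le\sqrt\mu+2\mu\le\Big(\frac1{2\sqrt r}+2\Big)(r+\mu)
=\frac{K}{2\sqrt r}\,(r+\mu).
\end{equation}
Hence $\cea\ge2\sqrt{rD}/K$ by \eqref{var}.

The continuous function $\mu(\lambda)$ vanishes at $0$ and is unbounded
by \eqref{lower}, so it equals $r/K^2$ at some $\lambda>0$. For this
$\lambda$, \eqref{key} gives
\[
\lambda\sqrt D\ge\frac{\sqrt r}K-\frac{2r}{K^2}=\frac{\sqrt r\,(K+1)}{2K^2}.
\]
Using it in \eqref{var}, and recalling that $K\ge1$, we get
\[
\cea\le\frac{r(K^2+1)}{K^2\lambda}\le2\sqrt{rD}\;\frac{K^2+1}{K+1}
\le2\sqrt{rD}\,K.
\]
These are the two inequalities in \eqref{main}. \hfill$\Box$

\subsection{The proof of Lemma~\ref{lem-mu}}

Scale $\varphi$ so that $\ln\varphi$ has mean zero. Following
\cite{NR,RZ}, define
\[
\zeta=\ln\psi,\qquad \Phi=\lambda(\chi_e-x\cdot e),\qquad
S=\zeta-\Phi=\ln\varphi-\lambda\chi_e.
\]
All three functions have periodic gradients, and $S$ is itself periodic
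with mean zero. We have $\cL\Phi=0$ by \eqref{cell} and
$\cL\zeta=\mu-|\nabla\zeta|^2$ by \eqref{eig-psi}, so
\begin{equation}\label{S-eq}
-\Delta S+Au\cdot\nabla S=|\nabla\zeta|^2-\mu\qquad\text{on }\Tm^2.
\end{equation}
Integrate \eqref{S-eq} against $1$ and against $S$. The drift term
disappears both times because $\nabla\cdot u=0$, and we find
\begin{equation}\label{energy}
\mu=\|\nabla\zeta\|_2^2\ge0,\qquad
\|\nabla S\|_2^2=\int_{\Tm^2}S|\nabla\zeta|^2dx\le\mu\max S.
\end{equation}
It remains to control $\max S$. This is the only step that uses two
dimensions, and we carry it out in the next subsection.

\begin{lemma}\label{lem-max}
We have $\max S\le\sqrt2\,\|\nabla S\|_2+\mu$.
\end{lemma}

Inserting this into \eqref{energy} yields
\[
\|\nabla S\|_2^2\le\sqrt2\,\mu\|\nabla S\|_2+\mu^2
\le\tfrac12\|\nabla S\|_2^2+2\mu^2,
\]
that is, $\|\nabla S\|_2\le2\mu$. Since $\|\nabla\Phi\|_2=\lambda\sqrt D$
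by \eqref{diff}, we conclude that
\[
\big|\lambda\sqrt D-\sqrt\mu\,\big|
=\big|\,\|\nabla\Phi\|_2-\|\nabla\zeta\|_2\big|\le\|\nabla S\|_2\le2\mu,
\]
which is \eqref{key}. \hfill$\Box$

\subsection{The proof of Lemma~\ref{lem-max}}

For $y\in[0,1]^2$, let $Q_y=y+[0,1]^2$. Given a $C^1$ function $q$ with
periodic gradient, let
\[
\omega_q(y)=\max_{\partial Q_y}q-\min_{\partial Q_y}q.
\]
The closed curve $\partial Q_y$ has length $4$, and two complementary
arcs of it join a minimum point of $q$ to a maximum point. So, with
$\partial_\tau$ the tangential derivative,
\[
\omega_q(y)^2\le\Big(\frac12\int_{\partial Q_y}|\partial_\tau q|\,ds\Big)^2
\le\int_{\partial Q_y}|\partial_\tau q|^2ds.
\]
When this is integrated in $y$, periodicity shows that each horizontal
side contributes $\|q_{x_1}\|_2^2$ and each vertical side
$\|q_{x_2}\|_2^2$. Thus
\begin{equation}\label{average}
\int_{[0,1]^2}\omega_q(y)^2dy\le2\|\nabla q\|_2^2.
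\end{equation}

Now fix $y$ and let $m=\max_{\partial Q_y}\zeta$. With
$g(t)=\exp(t)-1-t$, consider the function
\begin{equation}\label{w}
w=S+g(\zeta-m)=\exp(-m)\,\psi-\Phi+m-1.
\end{equation}
The second expression shows that $\cL w=\mu\exp(-m)\,\psi\ge0$. By the
weak maximum principle, the maximum of $w$ over $Q_y$ is attained on
$\partial Q_y$. The first expression shows that $w\ge S$ everywhere,
because $g\ge0$. It also shows that $w\le S+\frac12\omega_\zeta(y)^2$ on
$\partial Q_y$, because $-\omega_\zeta(y)\le\zeta-m\le0$ there and
$g(t)\le t^2/2$ for $t\le0$. As $Q_y$ is a period cell for $S$ and
$y\in\partial Q_y$, we obtain
\[
\max S\le\max_{Q_y}w=\max_{\partial Q_y}w
\le S(y)+\omega_S(y)+\tfrac12\,\omega_\zeta(y)^2.
\]
Finally, integrate over $y\in[0,1]^2$. Since $S$ has mean zero,
\eqref{average} and the Cauchy--Schwarz inequality give
\[
\max S\le\sqrt2\,\|\nabla S\|_2+\|\nabla\zeta\|_2^2,
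\]
and the last term equals $\mu$ by \eqref{energy}. \hfill$\Box$

\section{An example}\label{sec:ex}

We end by checking that the order of the error in \eqref{main} as
$f'(0)\to0$ is already attained by one fixed flow.

\begin{example}\label{ex-shear} {\bf An asymmetric shear flow.}
Take $A=1$, $e=(1,0)$, and $u=(\alpha(x_2),0)$, where
\[
\alpha=-\chi'',\qquad \chi(x_2)=-\cos2\pi x_2-\cos4\pi x_2.
\]
Then $\chi_e=\chi$ and $D=1+\int_0^1\alpha\chi\,dx_2=1+10\pi^2$. The
principal eigenfunction depends only on $x_2$, and \eqref{eig-phi}
reduces to
\[
\varphi''+\lambda\alpha\varphi=(\mu(\lambda)-\lambda^2)\varphi.
\]
Normalize $\varphi$ to have mean $1$. Since the eigenvalue is simple,
$\mu$ and $\varphi$ are analytic in $\lambda$ near $0$. Matching powers
gives $\varphi=1+\lambda\chi+\lambda^2\varphi_2+O(\lambda^3)$, with
$\varphi_2''+\alpha\chi$ constant. Hence
\[
\int_0^1\alpha\varphi_2\,dx_2=-\int_0^1\chi\varphi_2''\,dx_2
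=\int_0^1\alpha\chi^2dx_2=-6\pi^2,
\]
and integrating the equation for $\varphi$ we get
\[
\mu(\lambda)=\lambda^2+\lambda\int_0^1\alpha\varphi\,dx_2
=D\lambda^2-6\pi^2\lambda^3+O(\lambda^4).
\]
The choice $\lambda=\sqrt{r/D}$ in \eqref{var} now yields
\[
\frac{c_e^*(1)}{2\sqrt{rD}}\le1-\frac{3\pi^2}{D^{3/2}}\sqrt r+O(r)
\qquad\text{as } r=f'(0)\to0.
\]
So the power $1/4$ in \eqref{rz2}, which Theorem~\ref{thm-main} raises to
$1/2$, cannot be raised any further.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} H. Berestycki and F. Hamel, Front propagation in periodic
excitable media, {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 949--1032.

\bibitem{BHN} H. Berestycki, F. Hamel, and N. Nadirashvili, The speed of
propagation for KPP type problems. I: Periodic framework,
{\it J. Eur. Math. Soc.} {\bf 7} (2005), 173--213.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman, and L. Ryzhik, Bulk
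burning rate in passive-reactive diffusion,
{\it Arch. Ration. Mech. Anal.} {\bf 154} (2000), 53--91.

\bibitem{GSV} N. Glatt-Holtz, V. \v Sver\'ak, and V. Vicol, On inviscid
limits for the stochastic Navier--Stokes equations and related models,
{\it Arch. Ration. Mech. Anal.} {\bf 217} (2015), 619--649.

\bibitem{L} H. Lebesgue, Sur le probl\`eme de Dirichlet,
{\it Rend. Circ. Mat. Palermo} {\bf 24} (1907), 371--402.

\bibitem{NR} A. Novikov and L. Ryzhik, Boundary layers and KPP fronts in
a cellular flow, {\it Arch. Ration. Mech. Anal.} {\bf 184} (2007), 23--48.

\bibitem{RZ} L. Ryzhik and A. Zlato\v s, KPP pulsating front speed-up by
flows, {\it Commun. Math. Sci.} {\bf 5} (2007), 575--593.

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak, and
A. Zlato\v s, On divergence-free drifts,
{\it J. Differential Equations} {\bf 252} (2012), 505--540.

\bibitem{W} H. F. Weinberger, On spreading speeds and traveling waves for
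growth and migration models in a periodic habitat,
{\it J. Math. Biol.} {\bf 45} (2002), 511--548.

\bibitem{Z} A. Zlato\v s, Reaction-diffusion front speed enhancement by
flows, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28}
(2011), 711--726.

\end{thebibliography}

\end{document}
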